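\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A polynomial dichotomy for Verstra\"ete's conjecture on even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verstra\"ete conjectured that, for $2\le \ell<k$, every $C_{2k}$-free graph has a $C_{2\ell}$-free subgraph containing a constant proportion of its edges. Conlon, Mulrenin and Pohoata showed that for $(\ell,k)=(4,5)$ this fails by a polynomial factor. We prove that the conjecture holds when $\ell-1$ divides $k-1$ and fails by a polynomial factor for every other pair. For each such pair, there are $C_{2k}$-free graphs with $N$ vertices and at least $N^{1+1/(2k)}$ edges in which every set containing an $N^{-\ve}$ proportion of the edges contains a $C_{2\ell}$.
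\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$ and $F$, write $e(G)$ for the number of edges of $G$ and $\ex(G,F)$ for the largest number of edges in an $F$-free subgraph of $G$. By the theorem of Bondy and Simonovits~\cite{BS}, a $C_{2k}$-free graph on $N$ vertices has $O(N^{1+1/k})$ edges. A question going back to Erd\H{o}s and Simonovits~\cite{ES} asks whether forbidding all the shorter cycles as well changes the extremal number by more than a constant factor.

One way to approach this question is to remove the shorter cycles from a given $C_{2k}$-free graph, one length at a time. Extending a result of Gy\H{o}ri~\cite{Gy}, K\"uhn and Osthus~\cite{KO} carried out the first step, showing that $\ex(G,C_4)\ge e(G)/(k-1)$ whenever $G$ is bipartite and $C_{2k}$-free. They also recorded the following conjecture of Verstra\"ete, and proved it for infinitely many $k$ for each $\ell$.

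\begin{conjecture}\label{conj}
For all $2\le \ell<k$, there is $c>0$ such that $\ex(G,C_{2\ell})\ge c\,e(G)$ for every $C_{2k}$-free bipartite graph $G$.
\end{conjecture}

Conlon, Mulrenin and Pohoata~\cite{CMP} disproved the conjecture for $(\ell,k)=(4,5)$. Their main result is that it fails by a polynomial factor: Wenger's $C_{10}$-free graph $W$~\cite{We}, with $N$ vertices on each side and $N^{6/5}$ edges, has $\ex(W,C_8)=O(N^{-1/20}e(W))$. They predicted further failures, in particular for $k=\ell+1$ with $\ell\ge4$ even. In an earlier version of their paper~\cite{CMP0}, they proved the conjecture for $\ell=3$ and odd $k$ with $c=\Omega(k^{-2})$, asked whether $\Omega(k^{-1})$ is possible, and conjectured that it holds whenever $k\equiv1\pmod{\ell-1}$. Our first result settles both points by a short argument.

\begin{theorem}\label{thm:pos}
If $2\le\ell<k$ and $\ell-1$ divides $k-1$, then $\ex(G,C_{2\ell})\ge e(G)/(6k)$ for every $C_{2k}$-free graph $G$.
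\end{theorem}

\noindent
For fixed $\ell$, the order $1/k$ is best possible, since $\ex(K_{k-1,n},C_{2\ell})=(\ell-1)n+O_k(1)$. Our main result gives a polynomial failure in all the remaining cases.

\begin{theorem}\label{thm:neg}
For all $\ell\ge3$ and $g\ge2\ell$, there is $\ve>0$ such that, for every sufficiently large $N$, some bipartite graph $G$ with $N$ vertices and at least $N^{1+1/g}$ edges has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every cycle in $G$ of length at most $g$ has length congruent to $2$ modulo $2\ell-2$;
\item every subgraph of $G$ with at least $N^{-\ve}e(G)$ edges contains a $C_{2\ell}$.
\end{enumerate}
\end{theorem}

Taking $g=2k$ gives a dichotomy.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for $(\ell,k)$ if and only if $\ell-1$ divides $k-1$. For every other pair, there is $\ve>0$ such that, for all large $N$, some $C_{2k}$-free bipartite graph $G$ on $N$ vertices has $e(G)\ge N^{1+1/(2k)}$ and $\ex(G,C_{2\ell})<N^{-\ve}e(G)$.
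\end{corollary}

\noindent
The loss cannot be more than polynomial, as a maximal forest in $G$ already has $\Omega(N^{-1/k}e(G))$ edges. For the pair $(4,5)$, the example in~\cite{CMP} remains denser than ours and has a better exponent.

The closest earlier work for general $\ell$ is the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}. It provides Ramsey graphs for $C_{2\ell}$ that locally look like forests of copies of $C_{2\ell}$, and therefore satisfy (a). A density strengthening of that theorem has recently appeared~\cite{DGR}, so we claim no priority for the qualitative form of Theorem~\ref{thm:neg}, with a fixed constant in place of $N^{-\ve}$. The point of Theorem~\ref{thm:neg} is the power saving, which, as far as we know, those methods do not give. Our proof does not use them. Its main ingredient is a construction of polynomially small groups without short coset cycles.

\section{Proof of Theorem~\ref{thm:pos}}

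As in~\cite{KO,CMP0}, we build a $C_{2k}$ by pasting shorter cycles along edges. Let $G$ be $C_{2k}$-free and let $G'$ be a subgraph with at least one edge. We claim that there are an edge $e$ of $G'$ and a set $B$ of at most $2k-2\ell$ vertices, disjoint from $e$, such that $B$ meets every $C_{2\ell}$ in $G'$ through $e$.

Suppose not. Then $G'$ contains a $C_{2\ell}$. Moreover, if $C$ is a cycle in $G'$ of length at most $2k-2\ell+2$ and $e$ is an edge of $C$, then some $C_{2\ell}$ through $e$ avoids $V(C)\setminus e$. Replacing $e$ by the rest of this $C_{2\ell}$ lengthens $C$ by $2\ell-2$. Since $2k\equiv2\ell\pmod{2\ell-2}$, we eventually obtain a $C_{2k}$, a contradiction.

By the claim, we may order the edges of $G$ as $e_1,e_2,\dots$ and choose sets $B_i$ of size at most $2k-2\ell$, disjoint from $e_i$, so that $B_i$ meets every $C_{2\ell}$ whose first edge is $e_i$. Color the vertices independently and uniformly with $2k$ colors. Keep $e_i$ if its ends have the same color and this color does not appear on $B_i$. Any cycle of kept edges is monochromatic, so, by considering its first edge, we see that it is not a $C_{2\ell}$. Each edge is kept with probability at least $\frac1{2k}(1-\frac1{2k})^{2k-1}\ge\frac1{6k}$, and the theorem follows. \qed

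\section{Proof of Theorem~\ref{thm:neg}}\label{sec:neg}

We will construct a graph $H$ of large girth and a sparse family of paths of length $\ell$ in $H$, one of which lies in any reasonably large subgraph. We then glue many copies of $H$ along the ends of these paths, so that each path becomes one of many with the same ends. By pigeonhole, a large subgraph contains two such paths, and they form a $C_{2\ell}$. The difficulty is to glue polynomially many copies without creating unwanted cycles. We do this with a group.

Let $\PG(m-1,Q)$ be the projective space of $\F_Q^m$. Suppose that each point $v$ in a set $U$ is assigned a projective subspace $S_v$, possibly empty. We call $(S_v)_{v\in U}$ \emph{admissible} if, for all $v,w\in U$,
\[
w\in S_v\quad\Longrightarrow\quad v\in S_w\ \text{ and }\ S_v\cap S_w=\emptyset.
\]
In particular, $v\notin S_v$.

\begin{theorem}\label{thm:group}
For all $m,L\ge2$, there is $C$ such that, for every prime power $Q\equiv3\pmod4$, there is a group $\Gamma$ of order at most $Q^C$, with a subgroup $Z_{vw}=Z_{wv}$ of order $Q+1$ for each pair of distinct points $v,w\in\PG(m-1,Q)$, which has the following property.

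Let $(S_v)_{v\in U}$ be admissible, with $|U|\le L$. Put $\Gamma_v=\langle Z_{vw}:w\in S_v\rangle$, and let $Z'_{vw}=Z_{vw}$ if $w\in S_v$ and $Z'_{vw}=\{1\}$ otherwise. Suppose that $2\le n\le L$ and that $v_1,\dots,v_n\in U$ satisfy $v_i\ne v_{i+1}$, with indices taken modulo $n$. If $g_i\in\Gamma_{v_i}$ and $g_1\cdots g_n=1$, then
\[
g_i\in Z'_{v_{i-1}v_i}Z'_{v_iv_{i+1}}\quad\text{for some }i.
\]
\end{theorem}

The conclusion says that there are no short coset cycles in the sense of Otto~\cite{Ot}, who constructed finite groups with this property for arbitrary sets of generators. What we need in addition is the polynomial bound on $|\Gamma|$. We prove Theorem~\ref{thm:group} in Section~\ref{sec:group}.

To apply it, we need the ends of our paths to be recognizable by linear algebra in bounded dimension. Given a family $\scP$ of paths in a graph whose vertices are points of $\PG(m-1,Q)$, let $K$ be the graph that joins the two ends of each path in $\scP$, and let $S_v$ be the span of the neighbors of $v$ in $K$.

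\begin{lemma}\label{lem:base}
For all $\ell\ge3$ and $L\ge3\ell$, there are $\eta\in(0,1)$, an integer $m$ and an odd integer $b$ such that the following holds for every large prime power $q$, with $Q=q^b$. There are a bipartite graph $H$ with $V(H)\subseteq\PG(m-1,Q)$ and $e(H)>0$, and a family $\scP$ of at most $Q/q$ paths of length $\ell$ in $H$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ has girth greater than $L$;
\item every subgraph of $H$ containing no member of $\scP$ has at most $4q^{-\eta}e(H)$ edges;
\item for $2\le r\le L$, there are no distinct edges $e_1,\dots,e_r$ at a common vertex and distinct paths $P_1,\dots,P_r\in\scP$ with $e_i,e_{i+1}\in P_i$ for all $i$ modulo $r$;
\item if $v$ and $w$ are at distance at most $L$ in $H$ and $w\in S_v$, then $vw\in K$ and $S_v\cap S_w=\emptyset$.
\end{enumerate}
\end{lemma}

The proof uses the following form of the hypergraph container theorem (see also~\cite{BMS}).

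\begin{theorem}[Saxton and Thomason {\cite[Corollary 3.6]{ST}}]\label{thm:cont}
For every $r\ge2$, there is $c>0$ with the following property. Let $\mathcal H$ be an $r$-uniform hypergraph with $n$ vertices and average degree $\bar d>0$, and let $0<\ve,\tau<c$. Suppose that, for $2\le j\le r$, any $j$ vertices lie in at most $c\ve\tau^{j-1}\bar d$ common edges. Then there is a family of at most $\exp(c^{-1}\tau n\log(1/\tau)\log(1/\ve))$ vertex sets, each spanning at most $\ve\, e(\mathcal H)$ edges, such that every independent set is contained in one of them.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Asymptotic notation refers to $q\to\infty$, with $\ell$ and $L$ fixed. Set
\[
s=4L+1,\quad \eta=\frac1{3\ell^2L},\quad \delta=q^{-\eta},\quad D=\delta^{-3\ell},\quad \theta=q^{-4},\quad d=(D/\theta)^{1/(\ell-1)}.
\]
Then $q^{4/(\ell-1)}\le d\le q^3$ and $D^L=q^{1/\ell}=o(d)$.

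\smallskip\noindent\emph{Colors.}
A \emph{color} is a pair $(p,\lambda)$, where $p\in\F_q^3$ and $\lambda$ is a line of the form $\{(x,a_1x+b_1,a_2x+b_2):x\in\F_q\}$. We identify the set of colors with $\F_q^7$. Two colors $(p,\lambda)$ and $(p',\lambda')$ \emph{match} if $p\in\lambda'$ and $p'\in\lambda$, so each color matches exactly a $\theta$ proportion of all colors. In a uniformly random matching pair, $(p,\lambda')$ and $(p',\lambda)$ are independent uniformly random incident pairs. In particular, $\lambda$ and $\lambda'$ are independent. They are skew unless a random $2\times2$ determinant vanishes, which has probability at most $2/q$.

Let $f$ be a real function on $\F_q^3$ with mean zero, and let $\bar f(x)$ be its mean on the plane with first coordinate $x$. The mean square of the average of $f$ over a random line $\lambda$ is
\[
q^{-1}\mathbf E f^2+q^{-2}\sum_{x\ne x'}\bar f(x)\bar f(x')\le q^{-1}\mathbf E f^2.
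\]
Thus the averaging operator from points to lines has norm at most $q^{-1/2}$ on functions of mean zero, and so does its tensor product with its adjoint. Hence, for $[0,1]$-valued functions $f,f'$ on colors and a random matching pair $(\chi,\chi')$,
\begin{equation}\label{eq:mix}
\mathbf E\,f(\chi)f'(\chi')\ge\mathbf Ef\cdot\mathbf Ef'-q^{-1/2}.
\end{equation}

\smallskip\noindent\emph{The host graph.}
The vertices of $H_0$ are the triples $(i,X,\chi)$, where $i\in\{0,1\}$, $X$ is an $L\times L$ matrix over $\F_{q^s}$ and $\chi$ is a color. For $a\in\F_{q^s}$, let $\gamma(a)=(1,a,\dots,a^{L-1})^{\mathsf T}$. For all $a,X,\chi,\chi'$, join $(0,X,\chi)$ to $(1,X+\gamma(a)\gamma(a)^{\mathsf T},\chi')$, and call $a$ the \emph{parameter} of this edge. The graph $H_0$ is bipartite and regular of degree $\Delta=q^{s+7}$. Write $n$ for its number of vertices and $e_0=n\Delta/2$ for its number of edges. In a uniformly random homomorphism from a fixed tree to $H_0$, all colors and parameters are independent and uniform.

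Let $\scP_0$ be the set of paths of length $\ell$ whose ends have matching colors, so that $|\scP_0|\le\theta e_0\Delta^{\ell-1}$. We claim that, for $\alpha\ge\delta$,
\begin{equation}\label{eq:super}
\text{every set of at least $\alpha e_0$ edges contains $\Omega(\alpha^\ell\theta e_0\Delta^{\ell-1})$ members of $\scP_0$.}
\end{equation}
Indeed, such a set contains a subgraph with at least $\alpha e_0/2$ edges and minimum degree at least $\alpha\Delta/4$. This subgraph has $\Omega(\alpha e_0(\alpha\Delta)^{\ell-3})$ paths of length $\ell-2$. For each of them, choose disjoint sets of at least $\alpha\Delta/10$ neighbors of its two ends, avoiding the path. A vertex of $H_0$ has $q^s$ neighbors of each color, so~\eqref{eq:mix} gives at least $\theta\Delta^2(\alpha^2/100-q^{-1/2})$ pairs with matching colors between these sets. This proves~\eqref{eq:super}.

Regard $\scP_0$ as an $\ell$-uniform hypergraph on $E(H_0)$. By~\eqref{eq:super} with $\alpha=1$, its average degree is $\Theta(\theta\Delta^{\ell-1})$. For $2\le j<\ell$, any $j$ edges lie in $O(\theta\Delta^{\ell-j})$ members of $\scP_0$. To see this, fix their positions in the path and choose the remaining vertices, of which there are at most $\ell-j$, one at a time. If an end of the path remains, we choose it last, in at most $\theta\Delta$ ways. Otherwise, the given edges cover at least $j+2$ vertices, and there are at most $\Delta^{\ell-j-1}\le\theta\Delta^{\ell-j}$ choices.

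Put $\rho=d/\Delta$, $\tau=\delta^2\rho$ and $\ve=c'\delta^\ell$ for a small constant $c'>0$. Then $\ve\tau\Delta\to\infty$ and $\ve\theta(\tau\Delta)^{\ell-1}=c'\delta^{-2}\to\infty$, so Theorem~\ref{thm:cont} applies. It gives $\exp(o(\delta\rho e_0))$ containers, each of size less than $\delta e_0$ by~\eqref{eq:super}.

Let $H_1$ contain each edge of $H_0$ independently with probability $\rho$. By Chernoff's bound, a given container has more than $2\delta\rho e_0$ edges in $H_1$ with probability at most $\exp(-\delta\rho e_0/3)$. Therefore, with high probability, $e(H_1)\ge0.9\rho e_0$ and every subgraph of $H_1$ containing no member of $\scP_0$ has at most $2\delta\rho e_0$ edges.

\smallskip\noindent\emph{Deletion.}
Consider the following configurations in $H_1$:
\begin{enumerate}[label=(B\arabic*)]
\item a path of length at most $L$ on which two edges have the same parameter;
\item a path of length between $1$ and $\ell-1$ whose ends have matching colors;
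\item a member of $\scP_0$ for which the lines in the colors of its ends are not skew;
\item for some $2\le r\le L$, a tree with at most $r(\ell-1)$ edges which is the union of $r$ members of $\scP_0$, each having an end that is not an end of any of the others.
\end{enumerate}
All of these are trees, so their expected numbers are, respectively,
\[
O(nd^Lq^{-s}),\qquad O(nd^{\ell-1}\theta),\qquad O(nd^\ell\theta/q),\qquad O\Big(\sum_{r\le L}nd^{r(\ell-1)}\theta^r\Big).
\]
Since $d^{\ell-1}\theta=D$, each of these is $o(nd)=o(\rho e_0)$. We may therefore fix $H_1$ as above and delete an edge from each configuration to obtain a graph $H$ with $e(H)\ge\rho e_0/2$. Let $\scP$ consist of all members of $\scP_0$ contained in $H$. Then (ii) holds.

By (B1), a path or cycle of length $j\le L$ in $H$ has distinct parameters $a_1,\dots,a_j$. The vectors $\gamma(a_i)$ are linearly independent, so $\sum_i\pm\gamma(a_i)\gamma(a_i)^{\mathsf T}$ has rank $j$. This proves (i). Writing $X_v$ for the matrix of a vertex $v$, it also shows that
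\begin{equation}\label{eq:rank}
\operatorname{rank}(X_v-X_w)=\operatorname{dist}_H(v,w)\quad\text{whenever }\operatorname{dist}_H(v,w)\le L.
\end{equation}

If two members of $\scP$ shared two edges, then, by (i), their union would be a tree as in (B4) with $r=2$. So any two share at most one edge. Now consider a configuration as in (iii), with common vertex $u$. By (i), the union of the $P_i$ is a tree, and it has at most $r\ell-r$ edges. As $\ell\ge3$, each $P_i$ has an end at distance at least $2$ from $u$. This end lies on no other $P_j$, since otherwise $P_i$ and $P_j$ would share two edges. The union is thus of type (B4), which proves (iii).

\smallskip\noindent\emph{The embedding.}
Fix an odd multiple $b$ of $s$ such that $Q=q^b\ge qn^2$ for all $q$. By (i), $|\scP|\le n^2\le Q/q$. The coordinates of a vertex $v$ lie in $\F_Q$. Let $\mu(v)$ be the vector of all monomials of degree at most $\ell+1$ in these coordinates, and let $(p_v,\lambda_v)$ be the color of $v$. We identify $v$ with the projective point spanned by $(1,p_v)\otimes\mu(v)$. This is injective, and the dimension depends only on $\ell$ and $L$.

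If $vw\in K$, then $p_w\in\lambda_v$. Hence $S_v$ lies in the tensor product of the two-dimensional space spanned by $\{(1,p):p\in\lambda_v\}$ with the space containing the vectors $\mu(w)$. By (B3), it follows that $S_v\cap S_w=\emptyset$ for $vw\in K$.

Finally, suppose that $w\in S_v$ and $\operatorname{dist}_H(v,w)\le L$. Every polynomial of degree at most $\ell+1$ that vanishes on the $K$-neighbors of $v$ also vanishes at $w$. Therefore $\operatorname{rank}(X_v-X_w)\le\ell$ and the colors of $v$ and $w$ match. As $S_v\neq\emptyset$, the vertex $v$ has a $K$-neighbor, whose line contains $p_v$ and is skew to $\lambda_v$. So $p_v\notin\lambda_v$, and hence $w\ne v$. Now~\eqref{eq:rank} and (B2) show that $v$ and $w$ are at distance exactly $\ell$. The path between them belongs to $\scP$, which proves (iv).
\end{proof}

We can now carry out the gluing.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
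Let $L=g\ell$ and let $q$ be a large odd power of $3$. Take $H$ and $\scP$ from Lemma~\ref{lem:base} and $\Gamma$ from Theorem~\ref{thm:group}. For $v\in V(H)$, put $\Gamma_v=\langle Z_{vw}:w\in S_v\rangle$. If the vertices of $U$ are pairwise within distance $L$ in $H$, then, by (iv), the family $(S_v)_{v\in U}$ is admissible and, for $v,w\in U$, the group $Z'_{vw}$ is nontrivial exactly when $vw\in K$. In particular, the case $n=2$ of Theorem~\ref{thm:group} gives
\begin{equation}\label{eq:meet}
\Gamma_v\cap\Gamma_w=\{1\}\quad\text{if }0<\operatorname{dist}_H(v,w)<\ell.
\end{equation}

Let $H^+=H\cup K$, where edges of $H$ have \emph{weight} $1$ and edges of $K$ have weight $\ell$. For $\omega\in\Gamma$, let $H_\omega$ and $H_\omega^+$ be the copies of $H$ and $H^+$ obtained by renaming each vertex $v$ as $(v,\omega\Gamma_v)$. Define the simple graphs
\[
G_0=\bigcup_{\omega\in\Gamma}H_\omega,\qquad G^+=\bigcup_{\omega\in\Gamma}H^+_\omega.
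\]
The graph $G_0$ is bipartite, since it maps homomorphically to $H$, and it has at most $q^{C'}$ vertices for some $C'=C'(\ell,g)$. By~\eqref{eq:meet}, the graphs $H_\omega$ are edge-disjoint.

Let $P\in\scP$ have ends $v$ and $w$. As $\omega$ runs over a left coset of $Z_{vw}$, the $Q+1$ copies of $P$ in the graphs $H_\omega$ have the same ends, and they are internally disjoint by~\eqref{eq:meet}. A $C_{2\ell}$-free subgraph $F$ of $G_0$ contains at most one of them. Hence there are at most $|\scP||\Gamma|/(Q+1)\le|\Gamma|/q$ elements $\omega$ for which $F\cap H_\omega$ contains the copy of a member of $\scP$. Applying (ii) to the other $H_\omega$, we obtain
\begin{equation}\label{eq:ratio}
\ex(G_0,C_{2\ell})\le(4q^{-\eta}+q^{-1})\,e(G_0)\le5q^{-\eta}e(G_0).
\end{equation}

We next control the cycle lengths, starting with a single copy.

\begin{lemma}\label{lem:one}
Every cycle in $H^+$ with at most $g$ edges has weight $2$ modulo $2\ell-2$.
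\end{lemma}

\begin{proof}
Suppose that the cycle $C$ has $h$ edges in $H$ and $r$ edges in $K$. Replacing each edge of $K$ by its path in $\scP$ gives a closed walk in $H$ of length $h+r\ell\le L$. By (i), its edges form a tree $T$.

Fix $u\in V(T)$. Form a multigraph whose vertices are the edges of $T$ at $u$, where each visit of the walk to $u$ joins the edge of arrival to the edge of departure. Since $T$ is a tree, the walk always returns to $u$ along the edge by which it left, so this multigraph has an Euler tour. At most one visit arises from $u$ being a vertex of $C$. The others lie in the interiors of distinct members of $\scP$, so they form a forest by (iii). The multigraph is therefore a single cycle, possibly a loop. It follows that $u$ is a vertex of $C$ and is visited exactly $\deg_T(u)$ times.

Thus $T$ has $h+r$ vertices and $h+r\ell=2(h+r-1)$. This rearranges to $h+r\ell=2+r(2\ell-2)$.
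\end{proof}

\begin{lemma}\label{lem:all}
Every cycle in $G^+$ with at most $g$ edges has weight $2$ modulo $2\ell-2$.
\end{lemma}

\begin{proof}
We use induction on the number of edges of the cycle $C$. A chord splits $C$ into two cycles with fewer edges, whose total weight exceeds that of $C$ by $2$ or $2\ell$. Both numbers are $2$ modulo $2\ell-2$, so we may assume that $C$ has no chord. By Lemma~\ref{lem:one}, it is enough to show that $C$ lies in a single $H_\omega^+$.

Label each edge of $C$ by some $\omega$ for which it lies in $H^+_\omega$, so that the label changes at as few vertices as possible. Suppose that it changes at $y_1,\dots,y_n$, in cyclic order, where $n\ge2$. Let $\omega_i$ be the label of the arc from $y_i$ to $y_{i+1}$, and let $v_i\in V(H)$ be the first coordinate of $y_i$. Then $v_i\ne v_{i+1}$, the $v_i$ are pairwise within distance $L$, and the elements $g_i=\omega_{i-1}^{-1}\omega_i\in\Gamma_{v_i}\setminus\{1\}$ have product $1$. By Theorem~\ref{thm:group}, some $g_i$ equals $xx'$ with $x\in Z'_{v_{i-1}v_i}$ and $x'\in Z'_{v_iv_{i+1}}$.

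If $n=2$, then $v_1v_2\in K$, so $y_1y_2$ is an edge of both $H^+_{\omega_1}$ and $H^+_{\omega_2}$. It is not a chord, so it is one of the two arcs, and $C$ lies in a single copy.

If $n\ge3$, put $\omega=\omega_{i-1}x=\omega_i(x')^{-1}$. We claim that the arc from $y_{i-1}$ to $y_i$ lies in $H^+_\omega$. This is clear if $x=1$. Otherwise, $v_{i-1}v_i\in K$ and $y_{i-1}y_i$ is an edge of $H^+_\omega$, which must be the whole arc because it is not a chord. Similarly, the arc from $y_i$ to $y_{i+1}$ lies in $H^+_\omega$. Labeling both arcs by $\omega$ reduces the number of changes, a contradiction.
\end{proof}

In particular, $G_0$ satisfies (a). It remains to increase the density. Given a large $N$, let $q$ be the largest odd power of $3$ with $n_0:=q^{C'}\le N^{1/(3g^2)}$. Split $N$ vertices into two nearly equal classes, and place $\lceil2N^{1+1/g}\rceil$ copies of $G_0$ on them independently and uniformly at random, respecting the bipartition. A given copy contains two given vertices with probability at most $(3n_0/N)^2$. So the expected number of cycles of length at most $2g$ in the incidence graph between copies and vertices is at most
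\[
\sum_{r=2}^g\big(3N^{1+1/g}\big)^rN^r(3n_0/N)^{2r}\le g(27n_0^2)^gN=o(N^{1+1/g}).
\]
Discarding a copy from each such cycle, we can retain at least $N^{1+1/g}$ copies. Let $G$ be their union. The copies are edge-disjoint and every cycle in $G$ of length at most $g$ lies in one of them, so (a) holds. By~\eqref{eq:ratio}, $\ex(G,C_{2\ell})\le5q^{-\eta}e(G)$, which gives (b) for a suitable $\ve>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:group}}\label{sec:group}

The construction is modeled on Tits' geometric representation of a Coxeter group, with rotations in place of reflections. Each $Z_{vw}$ rotates a plane, and the inner products between planes belonging to disjoint pairs involve indeterminates. As in standard proofs that an amalgam is linear (see, for example,~\cite{Na,Sh}), we show that a product is nontrivial by examining its term of highest degree.

Write $\F=\F_Q$ and $r=mL$. Tensor products and linear maps are over $\F$ unless we say otherwise.

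\subsection{Rotations}
Let $\EE=\F(t)$ be an extension of $\F$ of odd degree $2L^2m^r+1$, so that $-1$ is not a square in $\EE$. Let $B$ be the space of $2\times2$ matrices over $\EE$, on which the automorphism $\sigma:x\mapsto x^Q$ acts entrywise. Put
\[
\bi=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \bj=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad u(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix}.
\]
Then $A=\EE[\bi]$ is a field, with a conjugation $\alpha\mapsto\bar\alpha$ sending $\bi$ to $-\bi$, and $\bj\alpha=\bar\alpha\bj$. The fixed field of $\sigma$ in $A$ is $A_0=\F[\bi]$. We have $B=A\oplus\Pi$, where $\Pi=A\bj$ is the space of symmetric matrices of trace zero, and $\det(\alpha+\beta\bj)=\alpha\bar\alpha-\beta\bar\beta$. In particular, the determinant has no nontrivial zero on $\Pi$. We give $B$ the nondegenerate symmetric $\F$-bilinear form
\[
\langle x,y\rangle=\operatorname{Tr}_{\EE/\F}\big(\det(x+y)-\det x-\det y\big),
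\]
for which $A=\Pi^\perp$.

The group $\Gamma_0=\{\gamma\in B:\det\gamma\in\F^*\}/\F^*$ acts faithfully on $B$ by $\gamma\cdot x=\gamma x(\gamma^\sigma)^{-1}$. This action is $\EE$-linear and preserves the determinant. The subgroup $Z=A_0^*/\F^*$ has order $Q+1$. An element $\zeta\in Z$ fixes $A$ pointwise and multiplies $\Pi$ by $\zeta/\bar\zeta$.

Let $\scD\subseteq\EE$ be the set of nonzero $\F$-linear combinations of $t,t^2,\dots,t^{m^r}$.

\begin{lemma}\label{lem:rot}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $1\le n\le2L^2$, $\zeta_i\in Z\setminus\{1\}$ and $\xi_i\in\scD$, then the product $\zeta_1u(\xi_1)\zeta_2\cdots u(\xi_{n-1})\zeta_n$ is not upper triangular.
\item If $\xi\in\scD$, then $(u(\xi)\cdot\Pi)\cap\Pi=0$.
\item If $\gamma,h\in\Gamma_0$ and $\gamma\cdot x-h\cdot x\in\Pi$ for all $x\in A$, then $\gamma\in ZhZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\zeta_i$ has a nonzero lower left entry $c_i\in\F$. The lower left entry of the product is $\prod c_i\prod\xi_i$ plus terms of lower degree in $t$. Its degree is less than $[\EE:\F]$, so it is nonzero.

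(b) For $x=\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$, the matrix $u(\xi)xu(-\xi^\sigma)$ lies in $\Pi$ exactly when
\[
(\xi-\xi^\sigma)b=0\quad\text{and}\quad(\xi+\xi^\sigma)a+\xi\xi^\sigma b=0.
\]
Since $\xi^2\notin\F$, we have $\xi^\sigma\ne\pm\xi$, and so $a=b=0$.

(c) Multiplying $\gamma$ or $h$ on the left by an element of $Z$ affects neither the hypothesis nor the conclusion. The norm $A_0^*\to\F^*$ is surjective, so we may assume that $\gamma=\alpha+\beta\bj$ and $h=\alpha_0+\beta_0\bj$ have determinant $1$. For $x\in A$, the $A$-component of
\[
\gamma\cdot x=(\alpha+\beta\bj)\,x\,(\bar\alpha^\sigma-\beta^\sigma\bj)
\]
is $\alpha\bar\alpha^\sigma x-\beta\bar\beta^\sigma\bar x$. Taking $x=1$ and $x=\bi$, we deduce that $\alpha\bar\alpha^\sigma=\alpha_0\bar\alpha_0^\sigma$ and $\beta\bar\beta^\sigma=\beta_0\bar\beta_0^\sigma$. Hence $\alpha=\lambda\alpha_0$ and $\beta=\mu\beta_0$ for some $\lambda,\mu\in A$ with $\lambda\bar\lambda^\sigma=\mu\bar\mu^\sigma=1$.

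Applying the identity $\bar\lambda^\sigma=\lambda^{-1}$ twice shows that $\sigma^2$ fixes $\lambda$. As $\sigma$ has odd order, $\lambda\in A_0$ and $\lambda\bar\lambda=1$. The same holds for $\mu$. By Hilbert's Theorem~90, there is $\zeta\in A_0^*$ with $\zeta/\bar\zeta=\lambda\mu$. Then $\zeta h(\lambda/\zeta)=\lambda\alpha_0+\mu\beta_0\bj=\gamma$.
\end{proof}

\subsection{The group}
Let $R=(\F^m)^{\otimes r}$. The $L$th power of the norm form of $\F_{Q^m}/\F$ is a form of degree $r$ on $\F^m$ with no nontrivial zero. Hence there is a linear form $\nu$ on $R$ with $\nu(y^{\otimes r})\ne0$ for all nonzero $y\in\F^m$. For the projective point $v$ spanned by $y$, define
\[
\phi(v)=y^{\otimes r}/\nu(y^{\otimes r})\in R,\qquad\psi(v)=\phi(v)^{\otimes3}\in R^{\otimes3}.
\]
Fix a linear bijection $\xi:R\to\scD\cup\{0\}$, and put $h_v=u(\xi(\phi(v)))\in\Gamma_0$. These elements commute, and $h_v^{-1}h_w\in u(\scD)$ for $v\ne w$. The action of $h_v$ on $B$ is a polynomial of degree at most $2$ in $\phi(v)$. Since $\nu(\phi(v))=1$, there is a linear map $\rho:R^{\otimes3}\to\operatorname{End}_\EE(B)$ such that $\rho(\psi(v))$ is the action of $h_v$ for every $v$.

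Let $V=\Pi\otimes R^{\otimes3}\otimes R^{\otimes3}$, with $\EE$ acting on the first factor. Define an $\EE$-linear map $T:V\to B$ by $T(x\otimes f\otimes f')=\frac12\rho(f)\rho(f')x$. For distinct points $v$ and $w$, define $\iota_{vw}:\Pi\to V$ by
\[
\iota_{vw}(x)=x\otimes\big(\psi(v)\otimes\psi(w)+\psi(w)\otimes\psi(v)\big),
\]
and let $\Pi_{vw}$ be its image. Writing $h_{vw}=h_vh_w$, we have $T\iota_{vw}(x)=h_{vw}\cdot x$.

Let $\scK$ be the space of bilinear forms on $V$ that vanish on $\Pi_{vw}\times\Pi_{vw'}$ for all $v$ and all $w,w'\ne v$. Choose a basis $\kappa_1,\dots,\kappa_s$ of $\scK$. Let $\Lambda$ be the algebra of polynomials over $\F$ in noncommuting variables $X_1,\dots,X_s$, modulo all monomials of degree $L$. We make $V\otimes\Lambda\otimes V$ an associative algebra by setting
\[
(x\otimes\lambda\otimes y)(x'\otimes\lambda'\otimes y')=x\otimes\lambda\Big(\langle Ty,Tx'\rangle+\sum_j\kappa_j(y,x')X_j\Big)\lambda'\otimes y'.
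\]
We adjoin an identity and identify $V\otimes V$ with $V\otimes1\otimes V$. The dimension of the resulting algebra is bounded in terms of $m$ and $L$, so its group of units $\Gamma$ has order at most $Q^C$.

Identify $B\otimes B$ with $\operatorname{End}_\F(B)$ by letting $x\otimes y$ act as $\langle y,\cdot\rangle x$. For $\zeta\in Z$, the endomorphism $\zeta-1$ lies in $\Pi\otimes\Pi$. Since $T\iota_{vw}$ is an isometry and $\scK$ vanishes on $\Pi_{vw}\times\Pi_{vw}$, the map
\[
\zeta\mapsto1+(\iota_{vw}\otimes\iota_{vw})(\zeta-1)
\]
embeds $Z$ in $\Gamma$. We let $Z_{vw}$ be its image.

\subsection{Two lemmas on supports}
Fix an admissible family $(S_v)_{v\in U}$ with $|U|\le L$. Call two points \emph{adjacent} if one of them, $v$, is in $U$ and the other is in $S_v$. The neighborhood $N(v)$ is $S_v$ if $v\in U$ and is a subset of $U$ otherwise. For every point $v$, put
\[
\Gamma_v=\langle Z_{vw}:w\in N(v)\rangle,\qquad W_v=\sum_{w\in N(v)}\Pi_{vw}.
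\]
Write $Z'_{vw}=Z_{vw}$ and $\Pi'_{vw}=\Pi_{vw}$ if $v$ and $w$ are adjacent. Otherwise, including when $v=w$, write $Z'_{vw}=\{1\}$ and $\Pi'_{vw}=0$. This extends the notation of Theorem~\ref{thm:group}.

The forms in $\scK$ vanish on $W_v\times W_v$, so each element of $\Gamma_v$ has the form $1+M$ with $M\in W_v\otimes W_v$. Let $M^*$ be obtained from $M$ by exchanging the two factors. Then
\begin{equation}\label{eq:unitary}
M+M^*+M^*M=0\qquad\text{and}\qquad(\lambda\otimes1)M=(1\otimes\lambda)M\quad\text{for all }\lambda\in\EE.
\end{equation}
Indeed, these identities hold on each $Z_{vw}$, because $Z$ acts by $\EE$-linear isometries, and they are preserved under multiplication.

The map $1+M\mapsto1+(T\otimes T)M$ is a homomorphism $\pi:\Gamma_v\to\Gamma_0$ that takes $Z_{vw}$ isomorphically to $h_{vw}Zh_{vw}^{-1}$.

\begin{lemma}\label{lem:closure}
If $g=1+M\in\Gamma_v$ and $M\in\Pi'_{vw}\otimes W_v+W_v\otimes\Pi'_{vw'}$, then $g\in Z'_{vw}Z'_{vw'}$.
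\end{lemma}

\begin{proof}
If neither $w$ nor $w'$ is adjacent to $v$, then $M=0$. If exactly one is, we may replace the other by it. So assume that both are adjacent to $v$.

The hypothesis implies that $\pi(g)-1$ maps $h_{vw'}\cdot A=(T\Pi_{vw'})^\perp$ into $h_{vw}\cdot\Pi$. Applying Lemma~\ref{lem:rot}(c) to $h_{vw}^{-1}\pi(g)h_{vw'}$ and $h_{vw}^{-1}h_{vw'}$ gives $\pi(g)\in\pi(Z_{vw}Z_{vw'})$. The hypothesis is preserved when $g$ is multiplied by $Z_{vw}$ on the left or by $Z_{vw'}$ on the right. We may therefore assume that $\pi(g)=1$, and we show that $M=0$.

Let $Y=W_v\cap\ker T$. As $(T\otimes T)M=0$, we have $M\in Y\otimes W_v+W_v\otimes Y$. The space $Y$ meets each of $\Pi_{vw}$ and $\Pi_{vw'}$ trivially, so comparison with the hypothesis gives
\[
M=M_1+M_2,\qquad M_1\in\Pi_{vw}\otimes Y,\quad M_2\in Y\otimes\Pi_{vw'}.
\]
Then $M^*M=M_1^*M_1\in Y\otimes Y$. Applying $T\otimes1$ to the first identity in~\eqref{eq:unitary}, we get
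\[
(T\otimes1)(M_1+M_2^*)=0.
\]
If $w\ne w'$, then $T\Pi_{vw}\cap T\Pi_{vw'}=0$ by Lemma~\ref{lem:rot}(b), and so $M_1=M_2=0$.

If $w=w'$, then $M_2^*=-M_1$. Hence $M+M^*=0$ and $M_1^*M_1=0$. The last equation says that $\langle\cdot,\cdot\rangle$ vanishes identically on
\[
S=\{(T\otimes f)M_1:f\in W_v^*\}=\{(T\otimes f)M:f\in W_v^*\}\subseteq h_{vw}\cdot\Pi.
\]
By the second identity in~\eqref{eq:unitary}, $S$ is an $\EE$-subspace. Thus, for $x\in S$, we have $\operatorname{Tr}_{\EE/\F}(2\lambda\det x)=\langle\lambda x,x\rangle=0$ for all $\lambda\in\EE$. So $\det x=0$, which forces $x=0$. Therefore $M_1=0$ and $M=0$.
\end{proof}

The next lemma determines when all the forms in $\scK$ vanish on a pair of subspaces.

\begin{lemma}\label{lem:zeros}
Let $v\ne v'$, and let $J\subseteq W_v$ and $I\subseteq W_{v'}$ be subspaces with $\kappa(J,I)=0$ for all $\kappa\in\scK$. Then there is a point $z$ such that
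\[
J\subseteq\Pi'_{vz}\ \text{ if }z\ne v,\qquad\text{and}\qquad I\subseteq\Pi'_{zv'}\ \text{ if }z\ne v'.
\]
\end{lemma}

\begin{proof}
For a point $y$, let $R_y\subseteq R$ be the span of $\phi(N(y))$. We first note that
\begin{equation}\label{eq:sep}
\phi(z)\in R_y\ \Longrightarrow\ z\in N(y)\ \Longrightarrow\ R_y\cap R_z=0.
\end{equation}
The set $N(y)$ is a subspace or has at most $L\le r$ points. So, if $z\notin N(y)$, some product of $r$ linear forms vanishes on $N(y)$ but not at $z$. This proves the first implication. For the second, we may assume that $y\in U$. If $z\in U$ too, we use $S_y\cap S_z=\emptyset$. If $z\notin U$, then $N(z)\subseteq U$ is disjoint from $S_y$ by admissibility. For each $w\in N(z)$, some product of $r$ linear forms then vanishes on $S_y\cup(N(z)\setminus\{w\})$ but not at $w$, and again $R_y\cap R_z=0$.

Fix an $\F$-basis $(x_i)$ of $\Pi$. Each element of $W_v$ can be written as
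\[
\sum_ix_i\otimes(\psi(v)\otimes f_i+f_i\otimes\psi(v)),
\]
where the \emph{coordinates} $f_i$ lie in the span of $\psi(N(v))$. They belong to $R_v^{\otimes3}$ and are symmetric in all $3r$ factors $\F^m$. The same applies to $v'$.

Let $k_0$ be a bilinear form on $\Pi$, let $k_1,\dots,k_4$ be alternating forms on $R$, and let $l,l',\mu,\mu'$ be linear forms on $R$. Define a bilinear form $\kappa$ on $V$ whose value on the pair
\[
x\otimes(a_1\otimes a_2\otimes a_3)\otimes(b_1\otimes b_2\otimes b_3),\qquad x'\otimes(a'_1\otimes a'_2\otimes a'_3)\otimes(b'_1\otimes b'_2\otimes b'_3)
\]
is
\[
k_0(x,x')\,k_1(a_1,a_1')\,k_2(a_2,b_1')\,k_3(b_1,a_2')\,k_4(b_2,b_2')\,l(a_3)\,l'(a_3')\,\mu(b_3)\,\mu'(b_3').
\]
Each of the two unprimed triples is linked to each of the two primed triples by an alternating form, so $\kappa\in\scK$.

By~\eqref{eq:sep}, we can choose $l$ to vanish on $R_v$ with $l(\phi(v))=1$, and similarly $l'$ for $v'$. Choose $k_1$ with $k_1(\phi(v),\phi(v'))=1$, and choose $k_0$ to select one coordinate $f$ of an element of $J$ and one coordinate $f'$ of an element of $I$. Viewing $f$ and $f'$ as trilinear forms on $R^*$, the hypothesis becomes
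\[
k_4\big(f(\lambda,\cdot,\mu),\,f'(\lambda',\cdot,\mu')\big)=0,
\]
where $\lambda=k_3(\cdot,\phi(v'))$ and $\lambda'=k_2(\phi(v),\cdot)$ are arbitrary linear forms vanishing at $\phi(v')$ and $\phi(v)$, respectively. Let $D\subseteq R_v$ be the span of all the vectors $f(\lambda,\cdot,\mu)$ arising in this way, and define $D'\subseteq R_{v'}$ likewise. Every alternating form vanishes on $D\times D'$. Hence $D=0$, or $D'=0$, or $D=D'$ is one-dimensional.

If $D=0$, then, by symmetry of the tensors, every coordinate $f$ is a multiple of $\psi(v')$. Either $J=0$ or $\phi(v')\in R_v$, and in both cases $J\subseteq\Pi'_{vv'}$, by~\eqref{eq:sep}. So we take $z=v'$. Similarly, if $D'=0$, we take $z=v$.

Suppose that $D=D'$ is spanned by $d\ne0$. By~\eqref{eq:sep}, $v$ and $v'$ are not adjacent and $\phi(v')\notin R_v$. So the restriction of $\lambda$ to $R_v$ is arbitrary, and it follows that every $f$ is a multiple of $d^{\otimes3}$. The same is true of every $f'$. In particular, $d^{\otimes3}$ is symmetric in its $3r$ factors. Choose linear forms $l_i$ on $\F^m$ with $d(l_1,\dots,l_r)\ne0$, and put $y=d(\cdot,l_2,\dots,l_r)$. Exchanging each factor of the first copy of $d$ in turn with the first factor of the second copy shows that $d$ is a multiple of $y^{\otimes r}$. Thus $D$ is spanned by $\phi(z)$ for some point $z$. By~\eqref{eq:sep}, $z$ is adjacent to both $v$ and $v'$, and we have $J\subseteq\Pi_{vz}$ and $I\subseteq\Pi_{zv'}$.
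\end{proof}

\subsection{Lifting relations}
Let $\wt\Gamma$ be the free product of the groups $Z_{vw}$ over all adjacent pairs $\{v,w\}$. Let $\wt\Gamma_v$ be the subgroup generated by the factors involving $v$, so that $\wt\Gamma_v$ maps onto $\Gamma_v$. By the \emph{length} of an element of $\wt\Gamma$, we mean the number of letters in its reduced word. Applying $\pi$ and Lemma~\ref{lem:rot}(a), we see that
\begin{equation}\label{eq:girth}
\text{no nontrivial element of $\wt\Gamma_v$ of length at most $2L^2$ maps to $1$ in $\Gamma_v$.}
\end{equation}
We now show that short relations in $\Gamma$ come from $\wt\Gamma$. For the induction, we allow some of the lifts to be prescribed.

\begin{lemma}\label{lem:lift}
Let $1\le n\le L$, let $v_1,\dots,v_n$ be any points, and let $g_i\in\Gamma_{v_i}$ satisfy $g_1\cdots g_n=1$. Suppose that lifts $\wt g_i\in\wt\Gamma_{v_i}$ of some of the $g_i$ are prescribed, with total length at most $2L(L-n)$. Then the other $g_i$ have lifts $\wt g_i\in\wt\Gamma_{v_i}$ such that $\wt g_1\cdots\wt g_n=1$.
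\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ follows from~\eqref{eq:girth}. If $v_i=v_{i+1}$ for some $i<n$, we merge $g_i$ and $g_{i+1}$, prescribing the lift $\wt g_i\wt g_{i+1}$ if both lifts were prescribed, and apply the induction hypothesis. So assume that $n\ge2$ and that $v_i\ne v_{i+1}$ for all $i<n$.

Write $g_i=1+M_i$, and view $M_i$ as a map $W_{v_i}^*\to W_{v_i}$ by contracting its second factor. Starting from $J_n=0$, define subspaces $I_i,J_i\subseteq W_{v_i}$ by
\[
I_i=M_i(J_i^\circ),\qquad J_{i-1}=\{x\in W_{v_{i-1}}:\kappa(x,I_i)=0\text{ for all }\kappa\in\scK\},
\]
where $J_i^\circ\subseteq W_{v_i}^*$ is the annihilator of $J_i$. Then
\begin{equation}\label{eq:shape}
M_i\in I_i\otimes W_{v_i}+W_{v_i}\otimes J_i.
\end{equation}
The space $J_{i-1}^\circ$ is spanned by the forms $\kappa(\cdot,y)$ with $\kappa\in\scK$ and $y\in I_i$. So $I_1$ is spanned by the images of the tensors $M_1\kappa_{j_1}M_2\cdots\kappa_{j_{n-1}}M_n$, in which neighboring factors are contracted by the indicated forms. But this tensor is the coefficient of $X_{j_1}\cdots X_{j_{n-1}}$ in $g_1\cdots g_n-1=0$. Hence $I_1=0$.

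For $1\le i<n$, let $z_i$ be the point given by Lemma~\ref{lem:zeros} for $J_i$ and $I_{i+1}$. Put $z_0=v_1$ and $z_n=v_n$. Let $b$ be the least $i\in[1,n-1]$ with $z_i=v_{i+1}$, or $b=n$ if there is none. Let $a-1$ be the greatest $i\in[1,b-1]$ with $z_i=v_i$, or $a=1$ if there is none. For $a\le i\le b$, we have $z_{i-1}\ne v_i$ unless $i=1$, and $z_i\ne v_i$ unless $i=n$. As $I_1=0$ and $J_n=0$, this gives $I_i\subseteq\Pi'_{z_{i-1}v_i}$ and $J_i\subseteq\Pi'_{v_iz_i}$ in all cases. By~\eqref{eq:shape} and Lemma~\ref{lem:closure},
\[
g_i=x_iy_i\quad\text{with }x_i\in Z'_{z_{i-1}v_i},\ y_i\in Z'_{v_iz_i}\qquad(a\le i\le b).
\]
We take the word $x_iy_i$ as the lift of $g_i$. By~\eqref{eq:girth}, this agrees with the prescribed lift if there is one.

Now regroup $g_{a-1}g_a\cdots g_bg_{b+1}$ as
\[
(g_{a-1}x_a)(y_ax_{a+1})\cdots(y_{b-1}x_b)(y_bg_{b+1}).
\]
If $a=1$, then $x_a=1$ and the first bracket is omitted. If $b=n$, then $y_b=1$ and the last bracket is omitted. The brackets lie in $\Gamma_{v_{a-1}},\Gamma_{z_a},\dots,\Gamma_{z_{b-1}},\Gamma_{v_{b+1}}$, respectively, so we obtain a relation with $n-1$ factors. In it, we prescribe the words $y_ix_{i+1}$ as lifts of the inner brackets. We prescribe $\wt g_{a-1}x_a$ if $\wt g_{a-1}$ was prescribed, prescribe $y_b\wt g_{b+1}$ if $\wt g_{b+1}$ was prescribed, and keep the prescriptions on the unchanged factors. The total prescribed length increases by at most $2L$, so the induction hypothesis applies. Undoing the regrouping in $\wt\Gamma$ gives the required lifts.
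\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Given a relation as in the statement, apply Lemma~\ref{lem:lift} with no lifts prescribed. Put $\omega_i=\wt g_1\cdots\wt g_i$, so that $\omega_0=\omega_n=1$. The coset $C_i=\omega_i\wt\Gamma_{v_i}$ contains both $\omega_{i-1}$ and $\omega_i$. It has a unique shortest element $s_i$, and it consists of the reduced words formed by $s_i$ followed by a word in $\wt\Gamma_{v_i}$.

Choose $i$ so that $s_i$ is as long as possible. Both $s_{i-1}$ and $s_i$ are prefixes of $\omega_{i-1}\in C_{i-1}$, and $s_{i-1}$ is no longer than $s_i$. Hence $s_i\in C_{i-1}$. In the same way, $s_i\in C_{i+1}$. Therefore
\[
\omega_{i-1}^{-1}s_i\in\wt\Gamma_{v_{i-1}}\cap\wt\Gamma_{v_i}=Z'_{v_{i-1}v_i},\qquad s_i^{-1}\omega_i\in\wt\Gamma_{v_i}\cap\wt\Gamma_{v_{i+1}}=Z'_{v_iv_{i+1}}.
\]
The product of these two elements is $\wt g_i$, and the result follows on mapping to $\Gamma$.
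\end{proof}

\section{Concluding remarks}

For $2\le\ell<k$, Corollary~\ref{cor} shows that every $C_{2k}$-free graph has a subgraph of girth greater than $2\ell$ with a constant proportion of its edges if and only if $k-1$ is divisible by each of $1,\dots,\ell-1$. Since $k-2$ does not divide $k-1$ for $k\ge4$, removing all the shorter cycles from a $C_{2k}$-free graph can cost a polynomial factor for every such $k$.

This does not answer the question of Erd\H{o}s and Simonovits, because we do not show that our graphs are extremal. We do not know whether, as happens for $(\ell,k)=(4,5)$ in~\cite{CMP}, every failing pair has counterexamples whose size is within a constant factor of the extremal number of $C_{2k}$. We have also made no attempt to optimize $\ve$.

When $\ell-1$ divides $k-1$, the best constant in Conjecture~\ref{conj} lies between $1/(6k)$ and $(\ell-1)/(k-1)$. The upper bound is the truth for $\ell=2$~\cite{KO}, and it would be interesting to know whether this is so for all $\ell$.

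\end{document}
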